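\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ds}{\operatorname{disc-sym}}
\newcommand{\dsf}{\operatorname{disc-sym}^{\mathrm{free}}}
\newcommand{\sr}{\operatorname{stable-rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\title{Discrete degree of symmetry of products of spheres and rationally elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

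\begin{document}
\maketitle

\begin{abstract}
 The discrete degree of symmetry of a closed manifold is the largest $r$ such that $(\Z/m)^r$ acts effectively on it for arbitrarily large $m$.
 We show that it is at most $(n-\chi_\pi)/2$ for a rationally elliptic $n$-manifold, and that its analogue for free actions is at most $-\chi_\pi$.
 Products of spheres attain both bounds, which answers a question of Mundet i Riera.
 We also extend the bound $2n/3$ of Galaz-Garc\'ia, Kerin and Radeschi from smooth actions of tori to continuous actions of large finite abelian groups.
\end{abstract}

\section{Introduction}
\label{sect_intro}
Mann and Su \cite{mann-su} proved that the elementary abelian groups acting effectively on a closed manifold $M$ have bounded rank.
To measure the part of this symmetry which persists in large order, Mundet i Riera \cite{mundet-disc, mundet-survey} introduced the following invariants.
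Manifolds are topological and connected, and actions are continuous.

\begin{defn}
 The {\it discrete degree of symmetry} $\ds(M)$ is the largest $r$ such that $(\Z/m)^r$ acts effectively on $M$ for arbitrarily large integers $m$.
 Allowing only prime values of $m$ defines $\sr(M)$.
 Allowing all $m$ but only free actions defines $\dsf(M)$.
\end{defn}

An effective action of a torus of rank $r$ gives $r\leq\sr(M)\leq\ds(M)$.
Upper bounds are harder, since the actions for different $m$ need not be related to each other or to any action of a torus.
There is a general estimate.

\begin{thm}[\cite{mundet-disc}]
 \label{thm_Mundet}
 A closed $n$-manifold $M$ satisfies $\ds(M)\leq 3n/2$.
\end{thm}

For free actions of large prime exponent on products of spheres, Hanke found the exact bound.

\begin{thm}[{\cite[Theorem 1.3]{hanke}}]
 \label{thm_Hanke}
 Let $M$ be a product of spheres, $k_o$ of which have odd dimension.
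 If $p>3\dim M$ is a prime and $(\Z/p)^r$ acts freely on $M$, then $r\leq k_o$.
\end{thm}

This says nothing about high powers of a small prime, or about actions which are not free.
For free actions with $m$ even, VandeBogert's proof of Carlsson's conjecture \cite{vandebogert} bounds $r$ by the total number of spheres.
Mundet i Riera \cite[Question 6.5]{mundet-survey} asked for the values of $\ds(M)$, $\sr(M)$ and $\dsf(M)$ when $M$ is a product of spheres.

Products of spheres are rationally elliptic, and actions of tori on such manifolds are well understood.
Allday and Halperin \cite{allday-halperin} bounded the rank of an almost free action by $-\chi_\pi(M)$, where $\chi_\pi$ is the homotopy Euler characteristic.
For effective actions, one has the following.

\begin{thm}[\cite{gkr}]
 \label{thm_GKR}
 If a torus of rank $r$ acts smoothly and effectively on a closed simply connected rationally elliptic smooth $n$-manifold, then $r\leq 2n/3$.
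\end{thm}

We prove that large finite abelian groups obey the same bounds as tori.
Our hypothesis is that the minimal Sullivan model of $M$ is elliptic (Definition \ref{defn_Elliptic}).
It holds for closed simply connected rationally elliptic manifolds and for their products with tori, and hence for all products of spheres.

\begin{thm}
 \label{thm_main}
 Let $M$ be a closed $n$-manifold whose minimal Sullivan model is elliptic.
 There is an integer $m_0$ such that the following hold for all $m\geq m_0$.
 \begin{enumerate}
  \item \label{item_free} If $(\Z/m)^r$ acts freely on $M$, then $r\leq-\chi_\pi(M)$.
  \item \label{item_effective} If $(\Z/m)^r$ acts effectively on $M$, then $2r\leq n-\chi_\pi(M)$.
 \end{enumerate}
\end{thm}

This gives a complete answer to the question above.

\begin{cor}
 \label{cor_Spheres}
 Let $M=S^{n_1}\times\cdots\times S^{n_k}$ with all $n_j\geq1$, and let $k_o$ be the number of odd $n_j$.
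 Then
 \[
  \ds(M)=\sr(M)=\sum_{j=1}^k\left\lfloor\frac{n_j+1}{2}\right\rfloor
  \qquad\text{and}\qquad
  \dsf(M)=k_o.
 \]
\end{cor}

It also gives a generalization of Theorem \ref{thm_GKR}.

\begin{cor}
 \label{cor_TwoThirds}
 Let $M$ be a closed simply connected rationally elliptic $n$-manifold.
 \begin{enumerate}
  \item We have $\ds(M)\leq 2n/3$. If equality holds, then $M$ has the rational homotopy type of $(S^3)^{n/3}$.
  \item There is a constant $C$ such that every finite abelian group acting effectively on $M$ has a subgroup of index at most $C$ generated by at most $(n-\chi_\pi(M))/2$ elements.
 \end{enumerate}
\end{cor}

Let us outline the proof.
For a torus, one takes an isotropy group of maximal rank $s$ and a complementary subtorus, which acts almost freely.
Then $r-s\leq-\chi_\pi(M)$ by Allday and Halperin, and $r+s\leq n$ by the slice theorem.
We establish both inequalities for a sequence of finite groups.
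Section \ref{sect_Subgroups} produces the number $s$ and the complementary subgroups.
In Section \ref{sect_Limit} we take a limit of the equivariant cochains with coefficients in $\Z/m$ and obtain a relative Sullivan algebra in characteristic zero.
The reduction to the count of Allday and Halperin is Hanke's strategy; the limit replaces his use of tame homotopy theory, and it works equally well for powers of a fixed prime.
Limits of this kind are used for another purpose in \cite{bss}.
The slice theorem is replaced by two cohomological estimates, proved in the appendices.

Since we argue by contradiction, we obtain no explicit value of $m_0$.
In this respect Theorem \ref{thm_main} is weaker than Theorem \ref{thm_Hanke}.

\tableofcontents

\section{Rational homotopy theory}
\label{sect_RHT}
This section fixes the facts on Sullivan algebras that we use; the general reference is \cite{fht}.
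A commutative differential graded algebra is called a cdga.
The ground field $\K$ has characteristic zero, and a Sullivan algebra $(\wedge V,d)$ may have generators of degree one.

\begin{defn}
 \label{defn_Elliptic}
 A minimal Sullivan algebra $(\wedge V,d)$ is {\it elliptic} if $\dim V<\infty$ and the quotient of $\wedge V$ by the ideal generated by $V^\odd$ and $d(V^\odd)$ is finite dimensional.
 We then put $\chi_\pi=\dim V^\even-\dim V^\odd$.
\end{defn}

The ideal here is generated by all elements of odd degree and their differentials, so ellipticity is invariant under isomorphism.
It is also preserved by field extensions and by tensor products.
For $V^1=0$ and $\dim V<\infty$, it is equivalent to $\dim H^*(\wedge V,d)<\infty$ \cite[Section 32]{fht}.
The model of a circle is elliptic as well.
For a space $M$, we write $\chi_\pi(M)$ for the invariant of its minimal model over $\Q$.
An odd sphere has $\chi_\pi=-1$ and an even sphere has $\chi_\pi=0$.

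\begin{thm}[{\cite{friedlander-halperin}, \cite[Section 32]{fht}}]
 \label{thm_FH}
 Let $(\wedge V,d)$ be elliptic with $V^1=0$, and let $n$ be the top degree of its cohomology.
 There are homogeneous bases $x_1,\ldots,x_a$ of $V^\even$ and $y_1,\ldots,y_b$ of $V^\odd$ such that $a\leq b$, $|y_j|\geq2|x_j|-1$ for $j\leq a$, and
 \[
  n=\sum_{j=1}^b|y_j|-\sum_{j=1}^a(|x_j|-1).
 \]
\end{thm}

\begin{thm}[{\cite[Section 14]{fht}}]
 \label{thm_RelModel}
 Let $B\to A$ be a morphism of cdga's which have cohomology in non-negative degrees and $H^0=\K$.
 If it is injective on $H^1$, then it has a minimal relative Sullivan model $(B\otimes\wedge W,d)$.
\end{thm}

The next lemma is the algebraic form of the theorem of Allday and Halperin \cite{allday-halperin}.

\begin{lem}
 \label{lem_AH}
 Let $(\K[t_1,\ldots,t_r]\otimes\wedge V,d)$ be a relative Sullivan algebra with $|t_j|=2$ and $dt_j=0$, whose fibre $(\wedge V,\bar d)$ is elliptic.
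 If every $t_j$ is nilpotent in cohomology, then $r\leq-\chi_\pi(\wedge V,\bar d)$.
\end{lem}
\begin{proof}
 We may assume that $\K$ is algebraically closed.
 For $y$ in a homogeneous basis of $V^\odd$, let $f_y\in\K[t]\otimes\wedge V^\even$ be the image of $dy$ modulo $V^\odd$.
 It is homogeneous of positive degree.
 Suppose that $r+\dim V^\even>\dim V^\odd$.
 By Krull's height theorem, the $f_y$ have a common zero $\xi$ other than the origin.

 Let $z$ be a variable of degree $2$ with $dz=0$.
 Send the odd generators to $0$, and each even generator $v$, including the $t_j$, to $\xi(v)z^{|v|/2}$.
 This defines a morphism of cdga's to $\K[z]$.
 A power of $t_j$ is a coboundary, so $\xi(t_j)=0$.
 Thus $\xi$ is a non-trivial zero of the images of $\bar d(V^\odd)$ in $\wedge V^\even$.
 These generate a homogeneous ideal of finite codimension, which is a contradiction.
\end{proof}

Finally, the Barratt--Eccles operad $\mathcal E$ acts naturally on normalized cochains with coefficients in any commutative ring, and a tensor product of $\mathcal E$-algebras is an $\mathcal E$-algebra \cite{berger-fresse}.
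Over a commutative $\Q$-algebra, $\mathcal E$-algebras can be replaced functorially by quasi-isomorphic cdga's, compatibly with derived tensor products of modules \cite{kriz-may}.
For the rational cochains of a space, this recovers its Sullivan model.

\section{Finite transformation groups}
\label{sect_Groups}
Here we collect the results needed from Smith theory.
For spaces which are not manifolds we use sheaf cohomology.
We write $b_p(X)=\dim H^*(X;\F_p)$.
The homology of a closed manifold $M$ is finitely generated, so $b_p(M)$ is bounded independently of $p$.

\begin{thm}[{\cite[Chapters III, V and XIII]{borel}}]
 \label{thm_Borel}
 Let a finite $p$-group $P$ act on a compact $\F_p$-cohomology manifold $X$.
 \begin{enumerate}
  \item The fixed point set $X^P$ is an $\F_p$-cohomology manifold, whose components may have different dimensions, and $b_p(X^P)\leq b_p(X)$.
  \item Assume that $P$ is elementary abelian and fixes a point $x$. For $K\subset P$, let $n(K)$ be the dimension of $X^K$ at $x$. Then
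  \[
   n(1)-n(P)=\sum_{[P:K]=p}\bigl(n(K)-n(P)\bigr).
  \]
 \end{enumerate}
\end{thm}

We also use two standard properties of a cohomology $n$-manifold \cite[Section V.16]{bredon-sheaf}.
Its cohomology with supports in a point is $\F_p$, placed in degree $n$.
If it is connected, then a closed subset which is again a cohomology $n$-manifold is the whole space.

\begin{lem}
 \label{lem_Floyd}
 Let a group $P$ of order $p^a$ act on a compact Hausdorff space $X$ with $b_p(X)<\infty$ and $H^j(X;\F_p)=0$ for $j>d$.
 Then $H^j(X/P;\F_p)=0$ for $j>d$, and $b_p(X/P)\leq(d+2)^a\,b_p(X)$.
\end{lem}
\begin{proof}
 By induction we may assume $a=1$.
 Floyd's inequality \cite[Theorem III.7.9]{bredon} says that, for every $j$,
 \[
  \dim H^j(X/P,X^P;\F_p)+\sum_{l\geq j}\dim H^l(X^P;\F_p)\leq\sum_{l\geq j}\dim H^l(X;\F_p).
 \]
 Now apply the exact sequence of the pair $(X/P,X^P)$.
\end{proof}

The last ingredient is a theorem of Csik\'os, Mundet i Riera, Pyber and Szab\'o.

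\begin{thm}[\cite{cmps}]
 \label{thm_CMPS}
 For a closed manifold $M$ there is a constant $C$ with the following property.
 For every prime $p$, a finite $p$-group acting on $M$ has a subgroup of index at most $C$ whose action has at most $C$ distinct stabilizers.
\end{thm}

\section{Construction of almost free subgroups}
\label{sect_Subgroups}
From now on, $M$ is a closed $n$-manifold.

\begin{defn}
 A {\it sequence of rank $r$} consists of actions of groups $G_i\cong(\Z/m_i)^r$ on $M$, where $m_i$ is a power of a prime $p_i$ and $m_i\to\infty$.
 \begin{enumerate}
  \item It is {\it effective}, or {\it homologically trivial}, if every $G_i$ acts effectively, or trivially on $H^*(M;\Z)$.
  \item It is {\it almost free} if the orders of all stabilizers are bounded independently of $i$.
  \item A {\it refinement} is a sequence of the same rank obtained by passing to a subsequence and to subgroups.
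 \end{enumerate}
\end{defn}

The properties in (1) and (2) pass to refinements.

\begin{lem}
 \label{lem_Refine}
 Every sequence has a homologically trivial refinement in which the number of distinct stabilizers of $G_i$ is bounded.
\end{lem}
\begin{proof}
 By Minkowski's theorem, the finite groups of automorphisms of $H^*(M;\Z)$ have bounded order.
 Together with Theorem \ref{thm_CMPS}, this gives a subgroup of $G_i$ of bounded index $c_i$ which has both properties.
 It contains $c_iG_i\cong(\Z/(m_i/c_i))^r$ for large $i$.
 Passing to a subgroup does not increase the number of stabilizers.
\end{proof}

\begin{prop}
 \label{prop_Subgroups}
 Every sequence of rank $r$ has a homologically trivial refinement $(G_i)$ for which there is an integer $s$, $0\leq s\leq r$, with the following properties.
 \begin{enumerate}
  \item There is a subgroup $H_i\subset G_i$ with a fixed point, isomorphic to $(\Z/p_i)^s$ if $p_i$ is odd and to $(\Z/4)^s$ if $p_i=2$.
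  \item There are subgroups $G'_i\subset G_i$ which form an almost free sequence of rank $r-s$.
 \end{enumerate}
\end{prop}
\begin{proof}
 Apply Lemma \ref{lem_Refine}, and list the stabilizers of $G_i$ as $H_{i,1},\ldots,H_{i,C}$, with repetitions if necessary.
 We may assume that $p_i\to\infty$ or that $p_i$ is constant.

 Suppose first that $p_i\to\infty$.
 Replace $G_i$ by its $p_i$-torsion, so that it is a vector space.
 We may assume that $p_i>\max(C,2)$ and that the largest dimension $s$ of a stabilizer is independent of $i$.
 A vector space over $\F_{p_i}$ is not a union of $C$ proper subspaces.
 Choosing basis vectors one at a time, we find a subspace $G'_i$ of dimension $r-s$ which meets every stabilizer trivially.

 Suppose next that $p_i=p$ for all $i$.
 Identify $G_i$ with the $m_i$-torsion $\Pi[m_i]$ of $\Pi=(\Q_p/\Z_p)^r$.
 Each $\Pi[p^j]$ has only finitely many subgroups.
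 By a diagonal argument, we may therefore assume that $p^i$ divides $m_i$ and that $H_{i,a}\cap\Pi[p^j]$ is independent of $i$ for $i\geq j$.
 The union of these groups over $j$ is a subgroup $\Pi_a\subset\Pi$.
 Replace $G_i$ by $\Pi[p^i]$ and keep only $i\geq2$.
 The stabilizers of $G_i$ are now exactly the groups $\Pi_a[p^i]$.

 Each $\Pi_a$ is the sum of a finite group and the image of a subspace $L_a\subset\Q_p^r$.
 Let $s$ be the largest of the dimensions of the $L_a$.
 Then (1) holds, since the corresponding $\Pi_a[p^i]$ contains $(\Z/p^2)^s$.
 Choose a subspace $L\subset\Q_p^r$ of dimension $r-s$ with $L\cap L_a=0$ for all $a$.
 Its image $\Pi'\cong(\Q_p/\Z_p)^{r-s}$ has finite intersection with each $\Pi_a$.
 Hence $G'_i=\Pi'[p^i]$ satisfies (2).
\end{proof}

\section{Construction of a relative Sullivan model in the limit}
\label{sect_Limit}
In this section, $(G_i)$ is a homologically trivial sequence of rank $r$, and $(\wedge V,d)$ is the minimal model of $M$ over $\Q$.

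\begin{defn}
 For a sequence of complexes of abelian groups $D_i$, put
 \[
  \mathcal L(D_i)=\Q\otimes\Bigl(\prod_iD_i\Big/\bigoplus_iD_i\Bigr),
 \]
 formed in each degree separately.
 Let $\Omega=\mathcal L(\Z/m_i)$.
\end{defn}

The functor $\mathcal L$ is exact, so it commutes with cohomology.
It vanishes on sequences annihilated by a fixed positive integer.
Since $m_i\to\infty$, the $\Q$-algebra $\Omega$ is not zero.
A sequence of free $\Z/m_i$-modules of constant finite rank is sent to a free $\Omega$-module of that rank.
A sequence of $\mathcal E$-algebras over $\Z/m_i$ is sent to an $\mathcal E$-algebra over $\Omega$.

Let $N$ be the normalized integral singular cochains of $M$.
Let $P_i$ be the normalized cochains of the simplicial set $EG_i$ with coefficients in $\Z/m_i$.
Define $\mathcal E$-algebras
\[
 B_i=P_i^{G_i},\qquad A_i=(P_i\otimes_\Z N)^{G_i},\qquad C_i=\Z/m_i\otimes_\Z N.
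\]
They compute the cohomology of $BG_i$, of the Borel construction $M_{hG_i}$, and of $M$, with coefficients in $\Z/m_i$.
Let $B$, $A$ and $C$ be their images under $\mathcal L$.
The unit of $N$ and the restriction to a vertex of $EG_i$ give a commutative square
\begin{equation}
 \label{eq_square}
 \begin{array}{ccc}
  B&\longrightarrow&A\\
  \downarrow&&\downarrow\\
  \Omega&\longrightarrow&C.
 \end{array}
\end{equation}

\begin{lem}
 \label{lem_Limit}
 \begin{enumerate}
  \item $H^*(B)=\Omega[t_1,\ldots,t_r]\otimes\wedge(u_1,\ldots,u_r)$, where $|t_j|=2$ and $|u_j|=1$.
  \item The natural map $\Omega\otimes_\Z N\to C$ is a quasi-isomorphism.
  \item As a $B$-module, $A$ is an iterated extension of the free modules $B\otimes_\Q H^j(M;\Q)[-j]$, $0\leq j\leq n$, starting with the submodule $B$.
  The map $\Omega\otimes^{\mathbb L}_BA\to C$ induced by \eqref{eq_square} is a quasi-isomorphism.
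  \item If the sequence is almost free, then $H^j(A)=0$ for $j>n$.
 \end{enumerate}
\end{lem}
\begin{proof}
 (1) The ring $H^*((\Z/m)^r;\Z/m)$ is a free $\Z/m$-module on the monomials in classes $t_j$ of degree $2$ and $u_j$ of degree $1$ which are square-free in the $u_j$.
 The elements $u_j^2$ are annihilated by $2$, so they vanish in the limit.

 (2) The complex $N$ is torsion-free and has finitely generated cohomology.
 By universal coefficients, both sides have cohomology $\Omega\otimes_\Q H^*(M;\Q)$, and the map induces the identity.

 (3) Let $\tau_jN\subset N$ be the canonical truncation in degrees at most $j$.
 It is preserved by $G_i$, and $\tau_nN\to N$ is a quasi-isomorphism.
 The complexes $\tau_jN$ and $\tau_jN/\tau_{j-1}N$ are torsion-free.
 In each degree, $P_i$ is the reduction modulo $m_i$ of a finitely generated free $\Z[G_i]$-module.
 Hence the $B_i$-submodules $(P_i\otimes\tau_jN)^{G_i}$ filter $A_i$ with successive quotients
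 \[
  \mathrm{gr}_jA_i=(P_i\otimes(\tau_jN/\tau_{j-1}N))^{G_i}.
 \]
 Filter $C_i$ by the same truncations.

 Let $L^j$ be $H^j(M;\Z)$ modulo torsion; the group $G_i$ acts trivially on it.
 The equivariant map $\tau_jN/\tau_{j-1}N\to L^j[-j]$ has a cone whose only cohomology is the torsion subgroup of $H^j(M;\Z)$.
 It induces compatible maps
 \[
  \mathrm{gr}_jA_i\to B_i\otimes L^j[-j],\qquad \mathrm{gr}_jC_i\to\Z/m_i\otimes L^j[-j].
 \]
 The cohomology of their cones is annihilated by an integer independent of $i$, so both become quasi-isomorphisms under $\mathcal L$.
 This proves the first assertion.
 It also shows that $\Omega\otimes^{\mathbb L}_B\mathrm{gr}_jA\to\mathrm{gr}_jC$ is a quasi-isomorphism for each $j$, which gives the second.

 (4) Let $c$ bound the orders of the stabilizers, and consider the Leray spectral sequence of $M_{hG_i}\to M/G_i$.
 The stalks of the $q$-th direct image are the groups $H^q((G_i)_x;\Z/m_i)$, which are annihilated by $c!$ for $q>0$.
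 The orbit space has dimension $n$.
 Therefore $H^j(A_i)$ is annihilated by $(c!)^{n+1}$ for $j>n$.
\end{proof}

We can now prove the first of the two inequalities.

\begin{thm}
 \label{thm_AlmostFree}
 Assume that $(\wedge V,d)$ is elliptic.
 Then a homologically trivial almost free sequence of rank $r$ satisfies $r\leq-\chi_\pi(M)$.
\end{thm}
\begin{proof}
 Replace \eqref{eq_square} by a square of cdga's over $\Omega$.
 By Lemma \ref{lem_Limit} (1), a choice of representing cocycles allows us to replace $B$ by the free cdga $\Omega[t]\otimes\wedge(u)$ with zero differential.
 Let $\K$ be the quotient of $\Omega$ by a maximal ideal.
 It is a field of characteristic zero.
 Applying $\K\otimes^{\mathbb L}_\Omega-$ gives a morphism
 \[
  B_\K=\K[t]\otimes\wedge(u)\longrightarrow A_\K.
 \]
 By Lemma \ref{lem_Limit} (3), its cone is an iterated extension of free $B_\K$-modules generated in positive degrees.
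 So $A_\K$ has no negative cohomology, $H^0(A_\K)=\K$, and the morphism is injective on $H^1$.
 Let $(B_\K\otimes\wedge W,d)$ be the minimal relative Sullivan model given by Theorem \ref{thm_RelModel}.

 Its fibre $\wedge W$ is a minimal model of $\K\otimes^{\mathbb L}_{B_\K}A_\K$.
 By Lemma \ref{lem_Limit} (2) and (3), this is the cochain algebra of $M$ over $\K$.
 Thus $\wedge W\cong\K\otimes\wedge V$ as cdga's.
 By Lemma \ref{lem_Limit} (4), each $t_j^{n+1}$ is a coboundary in $A$, and hence in $B_\K\otimes\wedge W$.

 The $u_j$ are cocycles, so we may divide by the ideal that they generate.
 The quotient is a relative Sullivan algebra $(\K[t]\otimes\wedge W,d)$ with the same fibre, in which each $t_j^{n+1}$ is still a coboundary.
 Lemma \ref{lem_AH} completes the proof.
\end{proof}

\begin{rmk}
 The classes $u_j$ are what distinguishes $BG_i$ from the classifying space of a torus.
 For a single $i$ we could not set them equal to zero, because $t_j$ is determined by $u_j$ through the Bockstein homomorphism.
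 Passing to the limit removes this dependence.
\end{rmk}

\section{Proof of Theorem \ref{thm_main}}
\label{sect_Proof}
It remains to find a substitute for the slice theorem.
We use Proposition \ref{prop_Codim} and Proposition \ref{prop_Ghost}, which are proved in the appendices independently of this section.

\begin{prop}
 \label{prop_Slice}
 For an effective sequence of rank $r$, the integer $s$ in Proposition \ref{prop_Subgroups} satisfies $r+s\leq n$.
\end{prop}
\begin{proof}
 Let $c$ bound the orders of the stabilizers of all $G'_i$.
 Fix $i$ and write $p=p_i$.
 Let $S$ be the $p$-torsion of $H_i$, and put $d=n-2s$.
 Let $F$ be the union of the components of $M^S$ of dimension at most $d$.
 It is not empty by Proposition \ref{prop_Codim}.
 It is preserved by $G'_i$, because $G_i$ is abelian.
 By Theorem \ref{thm_Borel} (1), $F$ is compact and $b_p(F)\leq b_p(M)$, and its cohomology vanishes above degree $d$.

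 Let $c_i$ be the largest power of $p$ not exceeding $c$, and let $J$ be the $c_i$-torsion of $G'_i$.
 Then $J$ has order at most $c^r$ and contains every stabilizer of $G'_i$.
 Hence $\Gamma=G'_i/J$ acts freely on $Z=F/J$.
 We have $\Gamma\cong(\Z/\mu_i)^{r-s}$, where $\mu_i$ is a power of $p$ and $\mu_i\to\infty$.
 By Lemma \ref{lem_Floyd}, the cohomology of both $Z$ and $Z/\Gamma$ vanishes above degree $d$, and $b_p(Z)\leq b$ for a constant $b$ independent of $i$.

 Take $i$ so large that $\mu_i>b$.
 An element $g\in\Gamma$ acts unipotently on $H^*(Z;\F_p)$, so $(g-1)^{\mu_i-1}$ acts as zero.
 Let $X$ be the complex of $\F_p\Gamma$-modules which computes $H^*(Z;\F_p)$.
 Since the action is free, $H^*(\Gamma;X)=H^*(Z/\Gamma;\F_p)$.
 This is non-zero and vanishes above degree $d$.
 By Proposition \ref{prop_Ghost}, $H^*(Z;\F_p)$ is non-zero in at least $r-s+1$ degrees.
 Therefore $r-s\leq d=n-2s$.
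\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
 Suppose that one of the two assertions fails for arbitrarily large $m$.
 Passing to subgroups, we may assume that $r$ is the least integer violating the inequality in question.
 The largest prime power dividing $m$ tends to infinity with $m$.
 We thus obtain a sequence of rank $r$ consisting of free actions in case (\ref{item_free}), and of effective actions in case (\ref{item_effective}).

 (\ref{item_free}) By Lemma \ref{lem_Refine}, we may assume that the sequence is homologically trivial.
 Theorem \ref{thm_AlmostFree} gives $r\leq-\chi_\pi(M)$, a contradiction.

 (\ref{item_effective}) Take a refinement and an integer $s$ as in Proposition \ref{prop_Subgroups}.
 Theorem \ref{thm_AlmostFree}, applied to $(G'_i)$, gives $r-s\leq-\chi_\pi(M)$.
 Proposition \ref{prop_Slice} gives $r+s\leq n$.
 Adding these, we get $2r\leq n-\chi_\pi(M)$, a contradiction.
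\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Spheres}]
 We have $-\chi_\pi(M)=k_o$ and $(n+k_o)/2=\sum_j\lfloor(n_j+1)/2\rfloor$.
 So the upper bounds follow from Theorem \ref{thm_main}.
 A maximal torus of $\prod_jSO(n_j+1)$ has rank $\sum_j\lfloor(n_j+1)/2\rfloor$ and acts effectively.
 The Hopf actions on the odd spheres give a free action of a torus of rank $k_o$.
 The $m$-torsion subgroups of these tori give the lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_TwoThirds}]
 (1) In the notation of Theorem \ref{thm_FH}, all $y_j$ have degree at least $3$, so
 \[
  n\geq\sum_{j=1}^a|x_j|+3(b-a)\geq-3\chi_\pi(M).
 \]
 Theorem \ref{thm_main} now gives $\ds(M)\leq2n/3$.
 If equality holds, then $a=0$ and every $y_j$ has degree $3$.
 The differential then vanishes for degree reasons.

 (2) Write the group as $\Z/d_1\oplus\cdots\oplus\Z/d_l$, where $d_{j+1}$ divides $d_j$ and $d_l>1$.
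 By \cite{mann-su}, $l$ is bounded in terms of $M$.
 The group contains $(\Z/d_j)^j$, so $d_j<m_0$ whenever $2j>n-\chi_\pi(M)$.
 Hence the summands with $2j\leq n-\chi_\pi(M)$ form a subgroup of index at most $m_0^l$.
\end{proof}

\begin{rmk}
 The bounds depend only on $n$ and the rational homotopy type.
 For example, the upper bounds in Corollary \ref{cor_Spheres} hold for every closed manifold with the same dimension and minimal model as the product of spheres.
 Theorem \ref{thm_main} also gives $\ds(\mathbb{CP}^l)=l$, and $\dsf(G)=\operatorname{rank}G$ for every compact connected Lie group $G$.
\end{rmk}

\appendix

\section{Appendix: Codimension of a fixed point set}
\label{sect_Codim}
For odd $p$, the estimate of this appendix is a well-known consequence of Borel's formula; compare \cite{mann-su}.
We give a proof which includes $p=2$.

\begin{lem}
 \label{lem_Parity}
 Let $D$ be cyclic of order $p$ if $p$ is odd, and of order $4$ if $p=2$.
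 Suppose that $D$ acts on a closed subset $Y$ of a closed manifold, that $Y$ is an $\F_p$-cohomology manifold, and that $D$ fixes $x\in Y$.
 Let $F\subset Y$ be the fixed point set of the subgroup of order $p$.
 Then the dimensions $a$ of $Y$ and $d$ of $F$ at $x$ have the same parity.
\end{lem}
\begin{proof}
 The cohomology of $Y$ with supports in $x$ is $\F_p$ in degree $a$, and the $p$-group $D$ acts trivially on it.
 So the equivariant cohomology of $Y$ with supports in $x$ is a free $H^*(D;\F_p)$-module on one generator of degree $a$.
 The same holds for $F$, with a generator of degree $d$.
 Restriction from $Y$ to $F$ is therefore multiplication by a class $e\in H^{a-d}(D;\F_p)$.

 The third term of the long exact sequence is the equivariant cohomology, with supports in $x$, of the extension by zero of the constant sheaf on $Y\setminus F$.
 As $D$ acts freely on $Y\setminus F$, this is the cohomology with supports of a sheaf on the finite dimensional space $Y/D$.
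 It vanishes in large degrees.
 Hence multiplication by $e$ is bijective in large degrees, and $e^2\neq0$.
 For our choice of $D$, every class of odd degree in $H^*(D;\F_p)$ has square zero.
 So $a-d$ is even.
\end{proof}

\begin{prop}
 \label{prop_Codim}
 Let $H$ be $(\Z/p)^s$ if $p$ is odd, and $(\Z/4)^s$ if $p=2$.
 Let $S$ be its $p$-torsion.
 If $H$ acts effectively on a closed $n$-manifold $M$ and fixes a point $x$, then $M^S$ has dimension at most $n-2s$ at $x$.
\end{prop}
\begin{proof}
 For $K\subset S$, let $n(K)$ be the dimension of $M^K$ at $x$.
 Let $\mathcal K$ be the set of subgroups $K$ of index $p$ in $S$ with $n(K)>n(S)$.

 Suppose that $g$ lies in every member of $\mathcal K$.
 Apply Theorem \ref{thm_Borel} (2) to the action of $S$ on $M^{\langle g\rangle}$.
 A subgroup $K$ of index $p$ which does not contain $g$ contributes nothing, since $K$ and $g$ generate $S$.
 Hence
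 \[
  n(\langle g\rangle)-n(S)=\sum_{K\in\mathcal K}\bigl(n(K)-n(S)\bigr)=n-n(S).
 \]
 So $M^{\langle g\rangle}$ has a component of dimension $n$, which must be $M$.
 By effectiveness, $g=1$.
 Thus the members of $\mathcal K$ intersect trivially, and there are at least $s$ of them.

 For $K\in\mathcal K$, choose a cyclic subgroup $D\subset H$ as in Lemma \ref{lem_Parity} whose subgroup of order $p$ is not contained in $K$.
 Applying that lemma to $Y=M^K$ and $F=M^S$ gives $n(K)-n(S)\geq2$.
 Borel's formula now yields $n-n(S)\geq2s$.
\end{proof}

\section{Appendix: Free actions and the length of cohomology}
\label{sect_Ghost}
Carlsson \cite{carlsson} and Browder \cite{browder} bounded the rank of a group acting freely and homologically trivially by the number of degrees in which there is homology.
We need a version that allows a non-trivial action on cohomology.
The argument is the ghost lemma applied to Koszul objects; see \cite{abim} for related bounds on levels of complexes.

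\begin{prop}
 \label{prop_Ghost}
 Let $\mu>1$ be a power of $p$, and let $\Gamma=(\Z/\mu)^\rho$ with standard generators $g_1,\ldots,g_\rho$.
 Let $X$ be a complex of $\F_p\Gamma$-modules with bounded cohomology, on which every $(g_j-1)^{\mu-1}$ acts as zero.
 Assume that $H^*(\Gamma;X)$ is non-zero and bounded.
 Then $H^l(X)\neq0$ for at least $\rho+1$ values of $l$.
\end{prop}
\begin{proof}
 We work in the derived category of $\F_p\Gamma$ and write $\Hom^*$ for graded morphisms.
 Let $t_j\in H^2(\Gamma;\F_p)$ be the periodicity class of the $j$-th factor.
 The ring $R=\F_p[t_1,\ldots,t_\rho]$ acts centrally on this category by the tensor product.

 Let $L$ be one of the modules $H^l(X)$.
 Compute $H^*(\Gamma;L)$ with the tensor product of the standard periodic resolutions of the cyclic factors.
 The norm element of the $j$-th factor is $(g_j-1)^{\mu-1}$, which is zero on $L$.
 The resulting complex is therefore the tensor product of $R$ with the Koszul complex of $g_1-1,\ldots,g_\rho-1$ on $L$, and $t_j$ acts on the factor $R$.
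 It follows that $\Hom^*(\F_p,L)=H^*(\Gamma;L)$ is a free $R$-module.

 Put $K_0=\F_p$.
 Inductively, suppose that $\Hom^*(K_{j-1},X)$ is bounded, and choose $a_j\geq1$ such that $t_j^{a_j}$ annihilates it.
 Let $K_j$ be the cone of
 \[
  t_j^{a_j}\colon K_{j-1}[-2a_j]\to K_{j-1},
 \]
 and let $\kappa_j\colon K_{j-1}\to K_j$ be the canonical map.
 Then $\Hom^*(K_j,X)$ is bounded.
 For any complex $Y$, the image of
 \[
  \kappa_j^*\colon\Hom^*(K_j,Y)\to\Hom^*(K_{j-1},Y)
 \]
 is the kernel of $t_j^{a_j}$.

 For $Y=X$, every $\kappa_j^*$ is surjective.
 So the composite $\kappa\colon K_0\to K_\rho$ induces a surjection onto $H^*(\Gamma;X)\neq0$.

 For $Y=L$, the long exact sequences and the freeness of $H^*(\Gamma;L)$ show inductively that
 \[
  \Hom^*(K_{j-1},L)\cong H^*(\Gamma;L)/(t_1^{a_1},\ldots,t_{j-1}^{a_{j-1}})
 \]
 up to a shift.
 The element $t_j^{a_j}$ is injective on this module, so $\kappa_j^*=0$.

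 Suppose that $X$ has at most $\rho$ non-zero cohomology modules.
 Its truncations exhibit it as an iterated extension of at most $\rho$ shifts of such modules $L$.
 If maps $\alpha$ and $\beta$ induce zero on $\Hom^*(-,Y')$ and on $\Hom^*(-,Y'')$, respectively, and $Y'\to Y\to Y''$ is an exact triangle, then $\beta\alpha$ induces zero on $\Hom^*(-,Y)$.
 By induction, $\kappa=\kappa_\rho\cdots\kappa_1$ induces zero on $\Hom^*(-,X)$.
 This contradicts the surjectivity above.
\end{proof}

\end{document}
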